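\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}

\title{Finite time blow-up for the Korteweg system with van der Waals pressure in dimension $N\geq2$, with or without viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the isothermal Korteweg system with the van der Waals equation of state, the classical diffuse interface model of a liquid and its vapour. In dimensions two and three we construct smooth solutions, bounded away from vacuum, which become singular in finite time. The viscosity and the capillarity are arbitrary smooth positive functions of the density. This includes constant coefficients, and also the quantum coefficients for which every smooth two-dimensional solution is global when the pressure is a power law. The result remains true for the inviscid Euler--Korteweg system. At the singular time the density reaches close packing at one point, where the pressure and the velocity gradient become infinite, while the velocity and the density gradient stay bounded. In the viscous case such initial data are dense in the energy space. The proof rests on a smooth self-similar solution of a quasilinear wave equation, obtained without computer assistance, whose acoustic Reynolds number tends to infinity.
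\end{abstract}

\tableofcontents

\section{Introduction}
A liquid and its vapour can be described by a single density field if, following van der Waals and Korteweg, the free energy is allowed to depend on the density gradient. At constant temperature, the equations derived by Dunn and Serrin \cite{DS} for the density $\rho$ and the velocity $u$ are
\begin{equation}\label{NSK}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-\dv(2\mu(\rho)Du)-\n(\lambda(\rho)\dv u)+\n P(\rho)=\dv K,
\end{cases}
\end{equation}
where $Du$ is the symmetric part of $\n u$ and
$$\dv K=\rho\n\big(\kappa(\rho)\Delta\rho+\tfrac12\kappa'(\rho)|\n\rho|^2\big).$$
The model was designed for the van der Waals pressure. In suitable units, in which the density of close packing equals $1$, it is
$$P(\rho)=\frac{\rho}{1-\rho}-a_0\rho^2,\qquad 0<\rho<1,\quad a_0\ge0 .$$
We shall only use the following properties:
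\begin{equation}\label{hyp}
\begin{gathered}
(1-\rho)P(\rho),\ \mu(\rho),\ \lambda(\rho),\ \kappa(\rho)\ \text{ are smooth on }(0,1],\\
\lim_{\rho\to1}(1-\rho)P(\rho)=1,\qquad \kappa>0\ \text{ on }(0,1].
\end{gathered}
\end{equation}
The fluid is called \emph{viscous} if $\mu>0$ and $2\mu+\lambda>0$ on $(0,1]$. When $\mu=\lambda=0$, \eqref{NSK} is the Euler--Korteweg system.

\begin{remark}
The pressure need not be monotone. The Redlich--Kwong, Peng--Robinson and Noble--Abel laws have the same simple pole, and satisfy \eqref{hyp} after a change of units.
\end{remark}

\subsection{The main issue}
Do the smooth solutions of \eqref{NSK} with large data exist for all time when $N\ge2$? Haspot \cite{Ha} singles out this problem, for general coefficients and already for $N=2$. There are reasons to hope for a positive answer. A viscous Korteweg fluid is parabolic in both unknowns, its energy controls $\n\rho$, and the free energy of a van der Waals fluid is infinite at $\rho=1$. We show that the answer is negative for the van der Waals law, for every choice of coefficients as above.

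\subsection{Global solutions}
Local strong solutions, and global ones for small data, are due to Hattori and Li \cite{HL} and to Danchin and Desjardins \cite{DD}. Large global weak solutions have been obtained for special coefficients, see for instance \cite{BDL,J,AS}. For weak solutions with a singular pressure and no capillarity we refer to \cite{PZ}.

The study of large strong solutions in several dimensions began with \cite{Ha}, for $P=a\rho^\gamma$ and the quantum coefficients
\begin{equation}\label{quantum}
\mu(\rho)=\mu_0\rho,\qquad\lambda(\rho)=0,\qquad\kappa(\rho)=\mu_0^2/\rho .
\end{equation}
The method is to estimate J\"ungel's effective velocity $v=u+\mu_0\n\ln\rho$, and then $1/\rho$. Huang, Meng and Zhang \cite{HMZ} pointed out a difficulty in that argument and gave a proof on the torus. Huang, Gu and Lei \cite{HGL} treated the whole space, for all $\gamma\ge1$ if $N=2$ and for $1\le\gamma<8/3$ if $N=3$. Far-field vacuum is allowed in \cite{GHL}, and other algebraically related coefficients are considered in \cite{GHMZ,HLZ}. All these theorems concern power laws.

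\subsection{Singular solutions}
Merle, Rapha\"el, Rodnianski and Szeftel \cite{M1,M2} constructed smooth self-similar implosions for the Euler equations with a power law. They deduced blow-up for the three-dimensional compressible Navier--Stokes equations, and for defocusing Schr\"odinger equations in dimension at least five \cite{M3}. See \cite{BCG,CGSS,CLZ} for further developments. The result closest to ours is that of Gu and Huang \cite{GH}. They use the same profiles for \eqref{NSK} with $N=3$, a power law, $\mu\sim\rho^\alpha$, $\kappa\sim\rho^{2\alpha-3}$ and $\alpha<1/2$. In that range their bulk viscosity is negative. In all these solutions the density becomes infinite.

Our mechanism is different. Near close packing the sound speed is of order $1/w$, where $w=1-\rho$, and it is much larger than the velocity. The leading part of \eqref{NSK} is then
\begin{equation}\label{model}
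\p_tw=\dv u,\qquad\p_tu+\n(1/w)=0 .
\end{equation}
We find a smooth converging wave for \eqref{model} with length scale $(T-t)^\beta$, with $w\sim(T-t)^{1-\beta}$, with bounded velocity, and with $\beta<1/2$. The product of the sound speed and the length scale is $(T-t)^{2\beta-1}\to\infty$. Viscosity and capillarity are therefore both of lower order.

Two ideas are taken from \cite{M1,M2,BCG,CGSS}: shooting between consecutive resonances at a sonic point, and controlling finitely many unstable modes by Brouwer's theorem, while the highest derivatives are handled by an energy estimate. To deal with capillarity we use the extended formulation and the gauge of Benzoni-Gavage, Danchin and Descombes \cite{BDD}.

\section{Main results}
Our first theorem provides the profile. We write $\langle y\rangle=(1+|y|^2)^{1/2}$ and $\theta=2/\sqrt{N+3}$. A vector field is called radial if it has the form $V(|y|)y/|y|$.

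\begin{theorem}\label{th1}
Let $N\in\{2,3\}$. There exist $\beta\in(\frac13,\frac12)$ and a smooth radial solution $(\bar H,\bar U)$ on $\R^N$ of
\begin{equation}\label{prof}
\beta y\cdot\n\bar H+(1-\beta)+\bar c\dv\bar U=0,\qquad \beta y\cdot\n\bar U+\bar c\,\n\bar H=0,\qquad\bar c=e^{\bar H},
\end{equation}
with $\bar H(0)=0$ and the following properties, where $k=1/\beta-1$.
\begin{enumerate}
\item[(i)] $\bar U$ is bounded, $C^{-1}\le\langle y\rangle^k\bar c\le C$, and $|\n^j(\bar H,\bar U)|\le C_j\langle y\rangle^{-j}$ for $j\ge1$.
\item[(ii)] There is $r_*>0$ such that $|\n\bar c|<\theta\beta$ for $|y|\le r_*$ and $\bar c<\beta|y|$ for $|y|>r_*$.
\item[(iii)] $\sup|\n\bar c|<1-\beta$.
\end{enumerate}
\end{theorem}

Let $\Omega=\R^N$ or $\T^N$ and $\bar\rho\in(0,1)$. A pair $(\rho,u)$ is a \emph{smooth state} if $\rho-\bar\rho$ and $u$ belong to every $H^n(\Omega)$ and $\rho$ takes its values in a compact subset of $(0,1)$.

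\begin{theorem}\label{th2}
Let $N\in\{2,3\}$ and consider a viscous fluid satisfying \eqref{hyp}. Let $(\rho^\sharp,u^\sharp)$ be any smooth state and let $\delta_0>0$. There exist $T\in(0,\delta_0)$ and a smooth state $(\rho_0,u_0)$, equal to $(\rho^\sharp,u^\sharp)$ for $|x|\ge\delta_0$ and satisfying
$$\|\rho_0-\rho^\sharp\|_{H^1}+\|u_0-u^\sharp\|_{L^2}\le\delta_0,$$
for which the smooth solution of \eqref{NSK} has life span exactly $T$. As $t\to T$,
\begin{equation}\label{rates}
1-\rho(t,0)\sim(T-t)^{1-\beta},\qquad\dv u(t,0)\sim-(1-\beta)(T-t)^{-\beta}.
\end{equation}
Moreover, on $[0,T)\times\Omega$,
\begin{equation}\label{bounds}
\frac1\rho+|u|+|\n\rho|\le C,\qquad|\n u|\le C(T-t)^{-\beta},\qquad\frac1{1-\rho}\le C(1+|x|^{-k}).
\end{equation}
\end{theorem}

\begin{theorem}\label{th3}
The conclusions of Theorem \ref{th2} also hold for $\mu=\lambda=0$, if $\Omega=\R^N$ and $(\rho^\sharp,u^\sharp)$ is radial.
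\end{theorem}

\begin{remark}
A solution on $\T^2$ is also a solution on $\T^N$. Hence global regularity fails for viscous van der Waals fluids in every dimension $N\ge2$. This restriction on $N$ is optimal: for $N=1$ and the coefficients \eqref{quantum}, all smooth periodic solutions are global (Proposition \ref{oneD}).
\end{remark}

\begin{remark}
By \eqref{bounds}, the quantities $\rho$, $1/\rho$ and $v$, on which the global theory is built, all remain bounded. Even $\int_0^T\|\n u\|_{L^\infty}^2dt$ is finite. No continuation criterion involving only these quantities can hold for the van der Waals law.
\end{remark}

\begin{remark}
The exponent and the profile depend only on $N$. The data are selected by finitely many conditions, and we do not claim that the singularity is generic. Coefficients which are themselves singular at $\rho=1$ are not covered, and we say nothing about power laws with general coefficients.
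\end{remark}

Section \ref{s3} collects classical tools, and Theorem \ref{th1} is proved in Section \ref{s4}. Section \ref{s5} contains the estimates in self-similar variables. Theorems \ref{th2} and \ref{th3} are proved in Sections \ref{s6} and \ref{s7}. The appendix contains an elementary computation and the one-dimensional case.

\section{Local theory and classical tools}\label{s3}
Following \cite{BDD}, set $a(\rho)=\sqrt{\rho\kappa(\rho)}$ and $G=a\n\rho/\rho$. The field $G$ is a gradient, and
\begin{equation}\label{ext}
\rho^{-1}\dv K=\n(a\dv G)+G\cdot\n G,\qquad\p_tG+\n(u\cdot G)+\n(a\dv u)=0 .
\end{equation}
We use the local theory in the following form; see \cite{HL,DD} for viscous fluids and \cite{BDD} for $\mu=\lambda=0$. The last assertion is the usual consequence of the $H^n$ energy inequality.

\begin{proposition}\label{local}
A smooth state generates a unique solution of \eqref{NSK}, with values in smooth states, on a maximal interval $[0,T^*)$. On compact subintervals it depends continuously on the data. If $T^*<\infty$, then either $\rho$ leaves every compact subset of $(0,1)$, or $\|(G,u)\|_{W^{2,\infty}}$ is unbounded on $[0,T^*)$.
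\end{proposition}

The next statement is the theorem of Briot and Bouquet \cite{Hi}. The uniformity in the parameter follows from its proof by majorants.

\begin{proposition}\label{BB}
Let $F$ be analytic near $(0,Y_0)$, with $F(0,Y_0)=0$ and $\p_YF(0,Y_0)\notin\{1,2,\dots\}$. Then $\xi Y'=F(\xi,Y)$ has a unique solution analytic near $0$ with $Y(0)=Y_0$. If $F$ depends analytically on a parameter, this solution is defined on a locally uniform neighbourhood of $0$ and is continuous in the parameter.
\end{proposition}

\begin{proposition}[{\cite[Theorem V.3.7]{EN}}]\label{qc}
Let $S(s)$ be a strongly continuous semigroup, such that some $S(s_1)$ is at distance less than $1$ from a compact operator. Then there is a finite rank projection $\Pi$, commuting with $S$, such that $S(s)(1-\Pi)$ decays exponentially and the eigenvalues of the generator on the range of $\Pi$ have nonnegative real part.
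\end{proposition}

Finally, the Gagliardo--Nirenberg inequalities give
\begin{equation}\label{GN}
\big\||\n^{l_1}f|\cdots|\n^{l_p}f|\big\|_{L^2(\R^N)}\le C\|f\|_{L^\infty}^{p-1}\|\n^{l_1+\dots+l_p}f\|_{L^2}.
\end{equation}

\section{Proof of Theorem \ref{th1}}\label{s4}
\subsection{Reduction to a scalar equation}
Let $d=N-1$. Put $J=7$ if $N=2$, and $J=5$ if $N=3$. For a parameter $\Lambda\in[J,J+1]$ define
$$X_0=\sqrt{\frac d{2\Lambda}},\qquad k=2(\Lambda+1)X_0-d-2,\qquad\beta=\frac1{k+1},\qquad B=\frac N{X_0}.$$
Then $k\in[1.27,1.5]$ if $N=2$ and $k\in[1.36,1.72]$ if $N=3$. In both cases
$$1<k<2,\qquad1-\theta<X_0<1,\qquad\Lambda X_0>3/2 .$$
We look for a positive analytic solution on $[0,\infty)$ of
\begin{equation}\label{ode}
2z(1-z)XX'=(1-X)(d-X)-zX(k+1-X),\qquad X(0)=1 .
\end{equation}
With $X=1-zq$, this equation reads
\begin{equation}\label{odeq}
2z(1-z)q'=k-q+3zq-\frac{dq}{1-zq}.
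\end{equation}
Given such a solution, let $z(r)$ solve $r\p_rz=2zX(z)$ with $z\sim\beta^2r^2$ as $r\to0$. For $r=|y|$ set
\begin{equation}\label{recon}
\bar c=\frac{\beta r}{\sqrt z},\qquad\bar U=-V\frac yr,\qquad V=\frac{\sqrt z}{d}\big(k-(1-z)q\big).
\end{equation}
These functions are smooth on $\R^N$, because $z/r^2$ is analytic in $r^2$. Using \eqref{odeq} we find
\begin{equation}\label{der}
r\p_r\bar H=1-X=zq,\qquad r\p_rV=\sqrt z\,q,\qquad r\p_rV+dV=\sqrt z\,(k+zq),
\end{equation}
and \eqref{prof} follows.

The difficulty is the sonic point $z=1$. In the variables $\xi=1/z-1$ and $Y=X/X_0$, equation \eqref{ode} becomes
\begin{equation}\label{odeY}
\cN[Y]:=\xi(1+\xi)(Y^2)'+2(Y-1)(Y-\Lambda)+\xi(2\Lambda-BY+Y^2)=0 .
\end{equation}
For a series $Y=1+\sum_{j\ge1}Y_j\xi^j$, let $S_j=\sum_{i=1}^{j-1}Y_iY_{j-i}$. The coefficient of $\xi^j$ in $\cN[Y]$ is $R_j-2(\Lambda-1-j)Y_j$, where
\begin{equation}\label{rec}
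R_1=2\Lambda+1-B,\qquad R_j=(j+2)S_j+jS_{j-1}+(2j-B)Y_{j-1}\quad(j\ge2).
\end{equation}
For $\Lambda\in(J,J+1)$, Proposition \ref{BB} gives a solution $Y^a$ analytic near $\xi=0$, with coefficients $Y_j=R_j/(2(\Lambda-1-j))$. The following facts about these coefficients are checked in the appendix.

\begin{lemma}\label{coef}
Let $\Lambda\in(J,J+1)$, $Q=1+\sum_{j=1}^{J-1}Y_j\xi^j$ and $\ell=1+\frac23\xi$. Then:
\begin{enumerate}
\item[(a)] $R_{J-1}\ge1$ and $R_J\ge1$;
\item[(b)] $\cN[\ell]<0$ on $(-1,0)$;
\item[(c)] there is $\xi_1\in(-1,0)$ such that $Q(\xi_1)=\ell(\xi_1)$ and $\cN[Q]<0$ on $[\xi_1,0)$.
\end{enumerate}
\end{lemma}

\subsection{From the origin to the sonic point}
Proposition \ref{BB}, applied to \eqref{odeq}, gives an analytic solution near $z=0$ with $q(0)=k/N$. The corresponding $X$ extends to $(0,1)$ and satisfies
\begin{equation}\label{trap}
1-\theta\sqrt z<X<1 .
\end{equation}
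Indeed, \eqref{trap} holds for small $z$, and $X'<0$ wherever $X=1$. At a point where $X=1-\sigma$ with $\sigma=\theta\sqrt z$, the inequality $X'>-\sigma'$ is equivalent by \eqref{ode} to
$$\sigma(1-\sigma)(k+2\sigma)<\theta^2d .$$
This is true because the left side is at most $k/4+8/27<4/5\le\theta^2d$.

Denote this solution by $Y^o(\xi)$, $\xi>0$. It is continuous in $\Lambda$. By \eqref{odeY} and \eqref{trap},
$$\xi(Y^o)'=\frac{\Lambda-Y^o}{Y^o}(Y^o-1)+O(\xi),\qquad\frac{\Lambda-Y^o}{Y^o}\ge\Lambda X_0-1\ge\frac12 .$$
Integrating downwards from $\xi=1$, we obtain
\begin{equation}\label{attr}
|Y^o(\xi)-1|\le C\sqrt\xi\quad\text{for }0<\xi\le1,\ \text{uniformly in }\Lambda\in[J,J+1].
\end{equation}

\subsection{Crossing the sonic point}
\begin{lemma}
There is $\Lambda\in(J,J+1)$ for which $Y^a=Y^o$ for small $\xi>0$.
\end{lemma}

\begin{proof}
By uniqueness for \eqref{odeY}, the sign of $Y^a-Y^o$ does not depend on $\xi>0$. The two sets of parameters where it is positive and where it is negative are open. It suffices to show that neither is empty.

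Let $p\in\{J-1,J\}$ and $\delta=\Lambda-1-p$, and let $\Lambda$ tend to $p+1$ inside $(J,J+1)$. Thus $\delta\to0^+$ in the first case and $\delta\to0^-$ in the second. The numbers $Y_1,\dots,Y_{p-1},R_p$ stay bounded, and $R_p\ge1$. Write
$$Y^a=1+\sum_{j=1}^{p-1}Y_j\xi^j+\frac{\xi^p}{\delta}\,\phi(\xi),\qquad\phi(0)=\frac{R_p}2 .$$
Fix a small $\eta>0$ and put $\xi_\delta=(\eta|\delta|)^{1/p}$. As long as $0<\xi\le\xi_\delta$ and $|\phi|\le R_p$, equation \eqref{odeY} gives
$$\xi\phi'=\delta\Big(\phi-\frac{R_p}2\Big)+O\Big(\xi+\frac{\xi^p}{|\delta|}\Big),$$
with a constant independent of $\delta$ and $\eta$. We multiply by $\xi^{-\delta-1}$ and integrate from $0$, which yields $|\phi-R_p/2|\le C(\xi+\eta)$. So if $\eta$ and then $|\delta|$ are small, $Y^a$ extends to $[0,\xi_\delta]$ and $\phi(\xi_\delta)\ge1/4$. Hence
$$\operatorname{sign}(\delta)\,\big(Y^a(\xi_\delta)-1\big)\ge\eta/4-C\xi_\delta .$$
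Since $\xi_\delta\to0$, \eqref{attr} shows that $Y^a-Y^o$ has the sign of $\delta$.
\end{proof}

From now on $\Lambda$ has this value, and $X$ is analytic on a neighbourhood of $[0,1]$.

\subsection{From the sonic point to infinity}
The interval $z>1$ corresponds to $-1<\xi<0$. Define $\underline Y=Q$ on $[\xi_1,0]$ and $\underline Y=\ell$ on $[-1,\xi_1]$. At a zero of $Q$ we would have $\cN[Q]=2\Lambda(1+\xi)>0$. So by Lemma \ref{coef}(c), $\underline Y$ is positive on $[-1,0]$.

Since $Y_J<0$ and $J$ is odd, $Y>\underline Y$ for small negative $\xi$. At the largest negative point of contact we would have $Y'\ge\underline Y'$, where $\underline Y'$ is the derivative from the right. Then
$$\cN[\underline Y]=2\xi(1+\xi)Y(\underline Y'-Y')\ge0,$$
which contradicts Lemma \ref{coef}. Thus $X$ has a positive lower bound. For $z>1$, \eqref{ode} reads
$$2(z-1)X'=k+1-X-\frac{(1-X)(d-X)}{zX}.$$
The right side is negative when $X=k+1$. So $X<k+1$, and the solution is global. The same equation gives $\big(\sqrt{z-1}\,(k+1-X)\big)'=O(z^{-3/2})$, and therefore $k+1-X=O(z^{-1/2})$ at infinity.

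By \eqref{der}, $\bar H+k\ln r$ and $V$ have finite limits as $r\to\infty$. For $z\ge2$, the derivative $r\p_r$ of the pair $(X,z^{-1/2})$ is a smooth function of this pair. This proves (i). Define $r_*$ by $z(r_*)=1$. We have $|\n\bar c|=\beta|1-X|/\sqrt z$, so (ii) follows from \eqref{recon}, \eqref{trap} and $X_0>1-\theta$. Finally $|1-X|/\sqrt z<k$ everywhere, and this quantity tends to $0$ at infinity. Since $\beta k=1-\beta$, this is (iii). \hfill$\blacksquare$

\section{Uniform estimates in self-similar variables}\label{s5}
Except in Section \ref{s7}, the fluid is now viscous. Put
$$s=-\ln(T-t),\quad s_0=-\ln T,\quad y=e^{\beta s}x,\quad\e=e^{-(1-\beta)s},\quad\nu=e^{-(1-2\beta)s},$$
so that $\e\le\nu\to0$. Define $H$ and $U$ by
$$1-\rho=\e\,e^{-H(s,y)},\qquad u=U(s,y).$$
We regard $G$ as a function of $(s,y)$ and write $Z=(H,U,G)$. Space derivatives and norms are taken in $y$, on $\Omega_s=e^{\beta s}\Omega$. The operator $\cD=\p_s+\beta y\cdot\n$ is the derivative at fixed $x$. It satisfies
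$$\n^n\cD=(\cD+n\beta)\n^n,\qquad\frac d{ds}\int_{\Omega_s}\phi\,dy=\int_{\Omega_s}(\cD\phi+N\beta\phi)\,dy .$$
By \eqref{hyp}, the function $b(\rho)=(1-\rho)P'(\rho)/\rho-1/(1-\rho)$ is smooth on $(0,1]$. Using \eqref{ext}, system \eqref{NSK} becomes
\begin{equation}\label{sys}
\cD H+(1-\beta)+e^H\dv U=F_H,\qquad\cD U+e^H\n H=F_U,\qquad\cD G=F_G,
\end{equation}
where $F=(F_H,F_U,F_G)$ is given by
\begin{align*}
F_H&=\e(\dv U-U\cdot\n H),\\
F_U&=\frac\nu\rho\big(\dv(2\mu DU)+\n(\lambda\dv U)\big)+\nu\n(a\dv G)+\e(G\cdot\n G-U\cdot\n U-b\n H),\\
F_G&=-\nu\n(a\dv U)-\e\n(U\cdot G).
\end{align*}
Derivatives of the coefficients can be computed from either of the relations
\begin{equation}\label{drho}
\n\rho=(1-\rho)\n H,\qquad\nu\n\rho=\e\rho\,G/a .
\end{equation}

\subsection{A weighted energy inequality}
By Theorem \ref{th1}, the set $\{|\n\bar c|\ge\theta\beta\}$ is a compact subset of $\{|y|>r_*\}$, where $\beta|y|>\bar c$. We can therefore choose a smooth nondecreasing function $\psi$, with $\psi(0)=0$ and $\psi'$ supported in a bounded interval $(r_*,R_0)$, and a number $\sigma\in(0,\beta/2)$, such that
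\begin{equation}\label{rep}
\Gamma[\bar c]\ge2\sigma,\qquad\text{where}\quad\Gamma[c]=\beta-\theta^{-1}|\n c|+\psi'(|y|)\,(\beta|y|-c).
\end{equation}
Let $\omega_n=e^{-2n\psi(|y|)}$. We write $\p_I$ for the derivative associated with an ordered $n$-tuple of indices $I$.

\begin{lemma}\label{ident}
Suppose that $c>0$ and $(\cD g+c\dv w,\ \cD w+c\n g)=\mathcal F$. Put $e_n=|\n^n(g,w)|^2$ and $\mathcal J=\sum_I\p_Ig\,\p_Iw$. Then
$$\cD(\omega_ne_n)+\dv(2c\,\omega_n\mathcal J)\le\omega_n\Big[\big(|\n c|-2n\Gamma[c]\big)e_n+2\n^n(g,w)\cdot(\n^n\mathcal F-\mathcal C_n)\Big],$$
where $\mathcal C_n$ collects the terms of $\n^n(c\dv w,c\n g)$ with at least two derivatives on $c$.
\end{lemma}

\begin{proof}
Apply $\p_I$, multiply by $2\omega_n\p_I(g,w)$ and sum. The commutator with $\cD$ and the term $\cD\omega_n$ give $-2n\beta(1+|y|\psi')\omega_ne_n$. Since $|\mathcal J|\le e_n/2$, writing $2c\,\omega_n\dv\mathcal J$ as a divergence costs at most $(|\n c|+2nc\psi')\omega_ne_n$. The terms with exactly one derivative on $c$ are
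$$-2n\omega_n\sum_{|I'|=n-1}\sum_{i,j}\p_ic\,\big(\p_ig'\,\p_jw'_j+\p_jg'\,\p_iw_j'\big),\qquad(g',w')=\p_{I'}(g,w).$$
Take the first axis along $\n c$ and put $A_{ij}=\p_iw'_j$. The vector $(\operatorname{tr}A+A_{11},A_{12},\dots,A_{1N})$ has length at most $\sqrt{N+3}\,|A|$. These terms are thus bounded by $2n\theta^{-1}|\n c|\,\omega_ne_n$.
\end{proof}

We fix once and for all $C_0$ and the integers $m$, $M$:
$$C_0=N\beta+1+10\sup\bar c\,(|\n\bar H|+|\n\bar U|),\qquad m\ge3\ \text{ with }\ 2m\sigma\ge C_0+2,\qquad M=m+2 .$$

\subsection{The linearized system}
Let $R\ge R_0$ and $\cH=H^m(B_R;\R^{1+N})$. Linearizing the left side of the first two equations of \eqref{sys} at the profile gives, for $f=(g,w)$,
\begin{equation}\label{lin}
\cD g+\bar c\dv w+g\,\bar c\dv\bar U=0,\qquad\cD w+\bar c\,\n g+g\n\bar c=0 .
\end{equation}
This system is symmetric hyperbolic. Since $\beta R>\bar c$ on $\p B_R$, the boundary term in every energy estimate on $B_R$ has the favourable sign, and solutions on $B_R$ are determined by their data on $B_R$. They exist, as one sees by extending the data and cutting off the coefficients outside $B_{2R}$. So \eqref{lin} defines a strongly continuous semigroup $S(s)$ on $\cH$, with generator $\mathcal L$.

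By Lemma \ref{ident}, the choice of $m$ and interpolation,
$$\frac d{ds}\int_{B_R}\omega_me_m\le-2\int_{B_R}\omega_me_m+C\|f\|_{H^m}\|f\|_{H^{m-1}}\le-\int_{B_R}\omega_me_m+C\|f\|_{L^2}^2 .$$
Together with the $L^2$ estimate, this gives
$$\|S(s)f\|_{\cH}\le Ce^{-s/2}\|f\|_{\cH}+Ce^{Cs}\|f\|_{L^2}.$$
The embedding $\cH\subset L^2(B_R)$ is compact. So there are finite rank orthogonal projections $\pi$ of $\cH$ for which $\|1-\pi\|_{\cH\to L^2}$ is arbitrarily small. For large $s$ and a suitable $\pi$ we get $\|S(s)-S(s)\pi\|<1$, and Proposition \ref{qc} applies.

Let $\cH_u$ be the range of $\Pi$. Choose $\eta\in(0,1-2\beta)$ and then, using the Jordan form, a Euclidean norm $|\cdot|$ on $\cH_u$, such that
\begin{equation}\label{dich}
\|S(s)(1-\Pi)\|\le Ce^{-2\eta s},\qquad\langle\mathcal L\alpha,\alpha\rangle\ge-\frac\eta2|\alpha|^2\quad(\alpha\in\cH_u).
\end{equation}
Smooth functions are dense in $\cH$ and $\cH_u$ has finite dimension. Hence there is a linear map $\alpha\mapsto\phi_\alpha$ from $\cH_u$ to $C_c^\infty(B_{2R};\R^{1+N})$ with $\Pi(\phi_\alpha|_{B_R})=\alpha$.

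\subsection{The initial data and the bootstrap}
For $\alpha\in\cH_u$ with $|\alpha|\le1$, let $(\rho^\alpha,u^\alpha)$ be the functions of $x$ which correspond at $s=s_0$ to
$$(H,U)=(\bar H,\bar U)+e^{-\eta s_0}\phi_\alpha .$$
By Theorem \ref{th1}(i), if $s_0$ is large then $u^\alpha$ is bounded, $1-\rho^\alpha$ is comparable to $(T^\beta+|x|)^k$, and $|\n_x\rho^\alpha|\le C(T^\beta+|x|)^{k-1}$. Thus $\rho^\alpha\ge1/2$ on a small fixed ball. Take a smooth radial function $0\le\chi\le1$, supported in this ball and in $\{|x|<\delta_0\}$, and equal to $1$ near $0$. Set
$$(\rho_0,u_0)=\chi\,(\rho^\alpha,u^\alpha)+(1-\chi)(\rho^\sharp,u^\sharp).$$
This is a smooth state. Its distance to $(\rho^\sharp,u^\sharp)$ in $H^1\times L^2$ is at most $C\|\chi\|_{H^1}$. A point has zero capacity when $N\ge2$, so we can fix $\chi$ such that this distance is less than $\delta_0$.

There is $K_0\ge2$, independent of $R$, such that for all large $s_0$ we have at $s=s_0$
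\begin{gather}
|U|+|G|\le K_0,\qquad1/\rho\le K_0,\qquad e^H\le K_0(|y|^{-k}+\e),\label{pt}\\
\|\n Z\|_{L^4}+\|\n^MZ\|_{L^2}\le K_0 .\notag
\end{gather}
Indeed, on a fixed ball where $\chi=1$ we have $G=\nu(a/\rho)e^{-H}\n H$ and $\nu\langle y\rangle^{k-1}\le C$, so $|\n^jZ|\le C_j\langle y\rangle^{-j}$ for $j\geq1$. Outside this ball, $\rho_0$ stays in a fixed compact subset of $(0,1)$ and the data are bounded in every Sobolev norm in $x$. The change of variable then produces the small factors $T^{\beta(1-N/4)}$ and $T^{\beta(M-N/2)}$. We take $K_0$ so large that also $|\bar U|+1\le K_0$ and $2\bar c\le K_0|y|^{-k}$.

Let $f=(H-\bar H,U-\bar U)|_{B_R}$ and $\Xi(s)=e^{\eta s}\Pi f(s)$, so that $\Xi(s_0)=\alpha$. Consider the conditions
\begin{enumerate}
\item[(B1)] $\|f\|_{\cH}\le Ae^{-\eta s}$;
\item[(B2)] the bounds \eqref{pt} hold with $2K_0$ in place of $K_0$;
\item[(B3)] $\|\n Z\|_{L^4}+\|\n^MZ\|_{L^2}\le K_1$.
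\end{enumerate}

\begin{proposition}\label{boot}
One can choose $K_1$, then $R$, then $A$, such that the following holds for all large $s_0$. If the solution exists on $[s_0,s_1]$ and $|\Xi|\le1$ there, then (B1)--(B3) hold on $[s_0,s_1]$. Moreover $\frac d{ds}|\Xi|^2>0$ at every point of this interval where $|\Xi|=1$.
\end{proposition}

By continuity we may assume (B1)--(B3) and improve them strictly. Below, $C_*$ denotes constants which may depend on $K_1$ but not on $R$, $A$ or $s_0$. We write $o(1)$ for quantities which tend to $0$ as $s_0\to\infty$, uniformly in $s$, $s_1$ and $\alpha$.

Apply the Sobolev inequalities to $\n Z$ on cubes of unit size and sum over the cubes. As $N\le3$, (B3) gives
\begin{equation}\label{sob}
\|\n^jZ\|_{L^4}\le C_*\quad(1\le j\le M-1),\qquad\|\n^jZ\|_{L^\infty}\le C_*\quad(1\le j\le M-2).
\end{equation}
Since $M\ge5$, we obtain the following rule, because at most one factor can have order $M-1$ or more.
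\begin{itemize}
\item[(P)] A product of at least two factors $\n^{j_i}Z$, with $1\le j_i\le M$ and $\sum j_i\le M+2$, has $L^2$ norm at most $C_*$.
\end{itemize}
Finally, $f$ is bounded in $H^M(B_R)$, which embeds compactly in $W^{M-1,4}(B_R)$. So (B1) implies
\begin{equation}\label{close}
\|f\|_{W^{M-1,4}(B_R)}=o(1).
\end{equation}

\subsection{Control of the highest derivatives}
\begin{lemma}\label{visc}
We have $\int\omega_M\n^MZ\cdot\n^MF\le o(1)$.
\end{lemma}

\begin{proof}
Put $W=\|\n^{M+1}U\|_{L^2}$. We differentiate the coefficients by the first relation in \eqref{drho}, with one exception: in $F_G$ we first replace $\nu\n a$ by $\e\rho a'G/a$. By (P), the terms of $\p_IF$ which contain no derivative of order higher than $M$ contribute at most $C_*\nu$.

Consider the terms with a derivative of order $M+1$. Their coefficients have norm at most $C_*\nu$ in $W^{1,\infty}$. Those which contain $\n^{M+1}U$ contribute at most $C_*\nu W$. The other ones in $\p_IF_U$ are tested against $\p_IU$, and contribute at most $C_*\nu(1+W)$ after one integration by parts. The only other ones in $\p_IF_H$ and $\p_IF_G$ are $-\e U\cdot\n\p_IH$ and $-\e U\cdot\n\p_IG$, since $G$ is a gradient. These transport terms contribute at most $C_*\e$.

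There remain the terms of order $M+2$. With $U'=\p_IU$ and $G'=\p_IG$, the capillary ones give
$$\nu\int\omega_Ma\,(\n\dv G'\cdot U'-\n\dv U'\cdot G')=\nu\int\n(\omega_Ma)\cdot(G'\dv U'-U'\dv G').$$
After a further integration by parts this is at most $C_*\nu(1+W)$. Up to an error of the same size, the viscous ones give
$$-\nu\sum_I\int\frac{\omega_M}\rho\Big((2\mu+\lambda)(\dv U')^2+\frac\mu2|\n U'-{}^t\n U'|^2\Big)\le-\nu W^2/C_* .$$
The sum of all the contributions is at most $C_*\nu$.
\end{proof}

We apply Lemma \ref{ident} to $(H,U)$ with $c=e^H$ and $n=M$. On $B_R$, \eqref{close} compares the coefficients with those of the profile. Outside $B_R$ we have $\psi'=0$ and, by (B2), $c\le2K_0R^{-k}+o(1)$. So if $R$ is large in terms of $K_1$, and $s_0$ is large, then everywhere
\begin{equation}\label{coefs}
\Gamma[c]\ge\sigma,\qquad N\beta+4c\,(|\n H|+|\n U|)\le C_0,\qquad|\n c|\le\sup|\n\bar c|+o(1).
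\end{equation}
Next,
$$\mathcal C_M=c\,\n^MH\,(\dv U,\n H)+c\,\mathcal P,$$
where $\mathcal P$ is a sum of products as in (P), formed with derivatives of $(H,U)$ of order at most $M-1$. By \eqref{close}, $c\mathcal P$ is within $o(1)$ in $L^2(B_R)$ of the same expression for the profile. The latter belongs to $L^2(\R^N)$ by Theorem \ref{th1}(i). Outside $B_R$, the $L^2$ norm of $c\mathcal P$ is at most $C_*R^{-k}+o(1)$. Thus, for $R$ and $s_0$ large, $\|c\mathcal P\|_{L^2}\le C_1$, where $C_1$ depends only on the profile and on $M$.

The equation for $G$ provides the damping $-2M\beta(1+|y|\psi')\le-2M\sigma$. With Lemma \ref{visc}, the energy $E=\int\omega_M|\n^MZ|^2$ therefore satisfies
$$\frac{dE}{ds}\le-2E+2C_1\sqrt E+1 .$$
For the first derivatives we have
$$(\cD+\beta)\n Z=-\n(c\dv U,\,c\n H,\,0)+\n F,\qquad\|\n F\|_{L^4}\le C_*\nu .$$
Splitting again into $B_R$ and its complement, we obtain
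$$\frac d{ds}\|\n Z\|_{L^4}\le-\beta\Big(1-\frac N4\Big)\|\n Z\|_{L^4}+C_2,$$
where $C_2$ depends only on the profile. These two inequalities bound the left side of (B3) by a constant which is independent of $K_1$ and $R$. We take $K_1$ to be twice this constant, and (B3) is improved.

\subsection{Pointwise bounds}
On $B_R$, \eqref{close} and \eqref{drho} give $\rho=1-o(1)$ and $G=o(1)$, so \eqref{pt} holds there. Let
$$h=-\ln(1-\rho)=H+(1-\beta)s .$$
The last bound in \eqref{pt} is equivalent to $e^h\le K_0(|x|^{-k}+1)$. For $|y|\ge R$, \eqref{sys}, (B2) and \eqref{sob} give
$$|\cD(h,U,G)|\le C_*(|y|^{-k}+\nu).$$
We integrate this at fixed $x$, starting from $s_0$ or from the time when $|y|=R$. At that time \eqref{pt} holds. Since $|y|$ grows like $e^{\beta s}$, the total variation of $(h,U,G)$ is at most $C_*R^{-k}+o(1)$. This is less than $1/(4K_0)$ if $R$ and $s_0$ are large. Hence \eqref{pt} holds with $\frac32K_0$, and (B2) is improved. The radius $R$ is now fixed.

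\subsection{Decay near the singular point}
On $B_R$ we have $\p_sf=\mathcal Lf+\mathcal G$, where $\mathcal G$ consists of $(F_H,F_U)$ and of terms at least quadratic in $f$. The space $H^m(B_R)$ is an algebra, and $F$ contains at most two derivatives of $Z$. By \eqref{close}, (B1) and $\eta<1-2\beta$,
$$\|\mathcal G\|_{\cH}\le C\|f\|_{H^m(B_R)}\|f\|_{H^{m+1}(B_R)}+C\nu=o(1)\,e^{-\eta s}.$$
Duhamel's formula, \eqref{dich} and $|\Xi|\le1$ yield $\|f\|_{\cH}\le(C_3+o(1))e^{-\eta s}$, with $C_3$ independent of $A$. The choice $A=2C_3$ improves (B1). Finally, where $|\Xi|=1$, \eqref{dich} gives
$$\frac d{ds}|\Xi|^2\ge2\eta-\eta-o(1)>0 .$$
This proves Proposition \ref{boot}. \hfill$\blacksquare$

\section{Proof of Theorem \ref{th2}}\label{s6}
Fix $s_0$ as in Proposition \ref{boot}, and so large that $T<\delta_0$. For $|\alpha|\le1$, let $s^*(\alpha)$ be the supremum of the $s_1$ such that the solution exists and $|\Xi|\le1$ on $[s_0,s_1]$.

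Suppose that $s^*(\alpha)<\infty$ for every $\alpha$. By (B1), (B2) and \eqref{sob}, $\rho$ stays in a compact subset of $(0,1)$ and $(G,u)$ is bounded in $W^{2,\infty}$ up to that time. By Proposition \ref{local} the solution continues beyond it, and so $|\Xi(s^*)|=1$. The last assertion of Proposition \ref{boot} shows that $|\Xi|<1$ on $[s_0,s^*)$, and that $|\Xi|$ crosses the value $1$ transversally. Hence $s^*$ is continuous in $\alpha$, and $s^*=s_0$ when $|\alpha|=1$. The map $\alpha\mapsto\Xi(s^*(\alpha))$ is then a continuous retraction of the unit ball of $\cH_u$ onto its boundary. This contradicts Brouwer's theorem.

So $s^*(\alpha)=\infty$ for some $\alpha$. The corresponding solution exists on $[0,T)$, and $f\to0$ in $C^1(B_R)$ by (B1). We have $\bar H(0)=0$ and, by \eqref{prof}, $\dv\bar U(0)=-(1-\beta)$. This gives \eqref{rates}, and the life span is exactly $T$. The bounds \eqref{bounds} follow from (B2) and \eqref{sob}. \hfill$\blacksquare$

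\section{Proof of Theorem \ref{th3}: the inviscid case}\label{s7}
We repeat the construction with $\cH$ replaced by its invariant subspace of radial pairs, and with radial functions $\phi_\alpha$. The solutions are then radial, so $U$ is a gradient. Viscosity was used only in Lemma \ref{visc}. Without it, the proof of that lemma gives the upper bound $C_*\nu(1+W)$. It therefore suffices to prove the following estimate. The idea is that an unweighted norm of very high order may grow, but by less than a factor $\nu^{-1}$ per derivative.

\begin{lemma}
Under (B1)--(B3) we have $\nu\|\n^{M+1}Z\|_{L^2}=o(1)$.
\end{lemma}

\begin{proof}
Let $n=2j+1>M+1$ be an integer to be chosen. Constants $C$ may depend on $n$, but $C_*$ does not. Put $\zeta=U+iG$ and $c=e^H-\e=\rho e^H$. By Theorem \ref{th1}(iii) and \eqref{coefs}, there is $\gamma_0\in(0,1-2\beta)$ such that $|\n c|\le\beta+\gamma_0$. With \eqref{drho}, system \eqref{sys} reads
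\begin{align*}
\cD H+(1-\beta)+c\dv U&=-\e U\cdot\n H,\\
\cD\zeta+c\n H&=-i\nu\n(a\dv\zeta)-\tfrac\e2\n(\zeta\cdot\zeta)-e^{-\beta s}\,\frac{b+1}{a}\,c\,G .
\end{align*}
Set $\Phi=\Delta^j\dv\zeta$, $\Theta=\Delta^j\n H$ and $\varpi=\rho a^n$. Since $\e G=\nu a\n\ln\rho$, we have
$$\nu a\Delta\Phi+\big(\nu(n+1)\n a+\e G\big)\cdot\n\Phi=\frac\nu\varpi\dv(\varpi a\n\Phi).$$
With $\cD'=\cD+n\beta+\e U\cdot\n$ and $p=\Delta^{j-1}\dv U$, we obtain
\begin{align*}
\cD'\Phi+c\dv\Theta+n\n c\cdot\Theta&=-\frac{i\nu}\varpi\dv(\varpi a\n\Phi)+\mathcal R_1,\\
\cD'\Theta+c\n\operatorname{Re}\Phi+\operatorname{Re}\Phi\,\n c+(n-1)\n^2p\,\n c&=\mathcal R_2 .
\end{align*}
As before, we use $\nu\n a=\e\rho a'G/a$. The remainders are then sums of products of derivatives of $Z$, of order between $1$ and $n$ and of total order at most $n+1$, with bounded coefficients.

The terms containing $\n^nZ$ have $L^2$ norm at most $(C_*+o(1))$ times that of $\n^nZ$. More precisely, those without a factor $\e$ or $e^{-\beta s}$ are $c\,\Theta\cdot\n H$ and $c\,\Theta\dv U$, up to sign. Each of the other terms has at least two factors, of orders $j_i\le n-1$. Let $l=2+\sum(j_i-2)_+$, so that $l\le n-1$. If $l<M$, the product is bounded in $L^2$ by \eqref{sob}. If $l\ge M$, \eqref{GN} applied to $\n^2Z$ bounds it by $C\|\n^lZ\|_{L^2}$, which we interpolate between the orders $M$ and $n$.

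The energy $\mathcal E=\int\varpi(|\Phi|^2+|\Theta|^2)$ is equivalent to $\|\n^nZ\|_{L^2}^2$, because $U$ and $G$ are gradients. We have thus shown that
$$\|\sqrt\varpi\,(\mathcal R_1,\mathcal R_2)\|_{L^2}\le C_*\sqrt{\mathcal E}+C .$$
Multiply the two equations by $\varpi\overline\Phi$ and $\varpi\Theta$, integrate, and take the real part. The dispersive term disappears. The terms containing $\cD'\varpi$ or $c\n\varpi$ are $o(1)\mathcal E$, since $\cD\rho=-\e\dv(\rho U)$ and $c(1-\rho)\le\e$. As $\Theta$ is a gradient, we have
$$\p_l\n p\cdot\Theta-\Delta p\,\Theta_l=\p_l(\n p\cdot\Theta)-\dv(\Theta_l\n p).$$
So $\n^2p\,\n c$ may be replaced by $\Delta p\,\n c=\operatorname{Re}\Phi\,\n c$. The error is at most $C\|\n^{n-1}Z\|_{L^2}\sqrt{\mathcal E}$, and is treated by interpolation. The terms proportional to $n$ which involve $\n c$ then add up to $2n\int\varpi\operatorname{Re}\Phi\,\n c\cdot\Theta$, which is at most $n(\beta+\gamma_0)\mathcal E$ in absolute value. Hence
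$$\frac d{ds}\sqrt{\mathcal E}\le(n\gamma_0+C_*)\sqrt{\mathcal E}+C .$$
As for \eqref{pt}, $\mathcal E(s_0)\le C$. Interpolating with (B3), we get
$$\|\n^{M+1}Z\|_{L^2}\le C\exp\Big(\frac{n\gamma_0+C_*}{n-M}\,s\Big).$$
We fix $n$ so large that this rate is smaller than $1-2\beta$, and only then take $s_0$ large.
\end{proof}

Lemma \ref{visc} therefore remains true. Proposition \ref{boot} and Section \ref{s6} apply without change, which proves Theorem \ref{th3}. \hfill$\blacksquare$

\section{Appendix}
\subsection{Proof of Lemma \ref{coef}}
The recursion \eqref{rec} gives
\begin{align*}
R_2&=Y_1(4Y_1+4-B),\qquad R_3=3Y_1^2+(10Y_1+6-B)Y_2,\\
R_4&=(12Y_1+8-B)Y_3+(6Y_2+8Y_1)Y_2,\\
R_5&=(14Y_1+10-B)Y_4+(14Y_2+10Y_1)Y_3+5Y_2^2,\\
R_6&=(16Y_1+12-B)Y_5+(16Y_2+12Y_1)Y_4+(8Y_3+12Y_2)Y_3 .
\end{align*}
If $N=2$, then $B=2\sqrt{2\Lambda}$ and $Y_1=\frac34+\frac{(4-\sqrt{2\Lambda})^2}{8(\Lambda-2)}$. If $N=3$, then $B=3\sqrt\Lambda$, and the bounds $0.7\le Y_1\le0.72$ amount to
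$$0.56\Lambda+3.88\le3\sqrt\Lambda\le0.6\Lambda+3.8 .$$
The first of these inequalities holds at $\Lambda=5$ and $\Lambda=6$, hence in between by concavity. The second holds for all $\Lambda$. Each further line of the following table is obtained by inserting the preceding lines in $Y_j=R_j/(2(\Lambda-1-j))$.
$$
\begin{array}{c|c|c}
 & N=2,\ 7<\Lambda<8 & N=3,\ 5<\Lambda<6\\ \hline
B & [7.48,\,8] & [6.7,\,7.35]\\
Y_1 & [0.75,\,0.752] & [0.7,\,0.72]\\
Y_2 & [-0.095,\,-0.03] & [-0.1,\,0.033]\\
Y_3 & [0.13,\,0.26] & [0.2,\,0.9]\\
Y_4 & [0.1,\,0.6] & Y_4\ge R_4/2\ge3Y_3\\
Y_5 & [0.5,\,5] & \\
Y_6 & Y_6\ge R_6/2\ge8Y_5 &
\end{array}
$$
In particular $R_{J-1}\ge1$. Since $Y_1>\frac23$ and $B>\frac{20}3$, assertion (b) follows from
$$\cN[\ell]=2(\Lambda-2)\big(Y_1-\tfrac23\big)\xi+\tfrac23\big(\tfrac{20}3-B\big)\xi^2+\tfrac43\xi^3 .$$

Put $n=J-1$ and $\xi=-\tau$. We have $Q<\ell$ for small $\tau>0$, and the table gives $Q>\ell$ at $\tau=1$. Let $\xi_1$ be the largest negative zero of $Q-\ell$. On $[\xi_1,0]$, the inequality $Q\le\ell$ implies
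\begin{equation}\label{top}
Y_n\tau^{n-1}-Y_{n-1}\tau^{n-2}\le\begin{cases}0.086+0.36\,\tau&\text{if }N=2,\\0.154&\text{if }N=3.\end{cases}
\end{equation}
Now let $S_j$ be computed from the coefficients of $Q$, and put $\varphi_j=j+2-(j+1)\tau\in[1,j+2]$. By \eqref{rec}, $\cN[Q]=-\tau^J\Sigma(\tau)$, where
$$\Sigma(\tau)=(2J-B)Y_n+JS_n+\sum_{j=J}^{2n}(-\tau)^{j-J}\varphi_jS_j,\qquad\Sigma(0)=R_J .$$
We have $S_{2n-1}=2Y_{n-1}Y_n$, $S_{2n}=Y_n^2$ and $2\varphi_{2n-1}\ge\varphi_{2n}$. So the last two terms of $\Sigma$ add up to at least $-\varphi_{2n}Y_n$ times the left side of \eqref{top}.

\emph{Case $N=2$.} The table gives $Y_6\ge4$, $S_6\ge0$, $S_9\ge0$ and
\begin{gather*}
S_7=2(Y_1Y_6+Y_2Y_5+Y_3Y_4)\ge1.4\,Y_6,\qquad S_8=2Y_2Y_6+2Y_3Y_5+Y_4^2\le0.16\,Y_6,\\
S_{10}=2Y_4Y_6+Y_5^2\le1.83\,Y_6 .
\end{gather*}
On $[0,1]$ we have $\tau\varphi_8\le3$, $\tau^3\varphi_{10}\le2$ and $\tau\varphi_{12}\le4$. Hence
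$$\Sigma\ge(6+1.4-3\cdot0.16-2\cdot1.83-14\cdot0.086-4\cdot0.36)\,Y_6\ge0.6\,Y_6>1 .$$

\emph{Case $N=3$.} Here $Y_4\ge0.6$, $S_4\ge0$ and
$$S_5=2(Y_1Y_4+Y_2Y_3)\ge Y_4,\qquad S_6=2Y_2Y_4+Y_3^2\le0.37\,Y_4 .$$
Since $\tau\varphi_6\le3$, we get $\Sigma\ge(2.65+1-3\cdot0.37-10\cdot0.154)\,Y_4=Y_4>0$. Also $R_5\ge2.65\,Y_4>1$.

This proves (a) and (c). \hfill$\blacksquare$

\subsection{The one-dimensional case}
\begin{proposition}\label{oneD}
Let $\Omega=\T$. For the van der Waals law and the coefficients \eqref{quantum}, every smooth state generates a global smooth solution.
\end{proposition}

\begin{proof}
We use approximate Riemann invariants, in the spirit of Charve and Haspot \cite{CH}. By scaling, $\mu_0=1$. Assume that $T^*<\infty$. Put $q=\ln\rho$, $v=u+q_x$ and $L=\p_t+(v-2q_x)\p_x-\p_x^2$. Then
$$Lq=-v_x-q_x^2,\qquad Lv=-P'(\rho)\,q_x .$$
Let $\phi(q)$ satisfy $\phi'+\phi''>0$. At a spatial maximum of $\phi(q)\pm v$,
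$$L(\phi\pm v)=\pm(\phi'^2-P')q_x-(\phi'+\phi'')q_x^2\le\frac{(\phi'^2-P')^2}{4(\phi'+\phi'')}.$$
For $\phi=\ln\frac\rho{1-\rho}$ the right side is bounded. So $\rho$ stays away from $1$ on $[0,T^*)$, and $P'(\rho)$ is bounded.

Now take $\phi=\delta q$ with $0<\delta\le1$. Let $t_0=T^*-\tau$ with $\tau\le1$ small, let $t_0<t<T^*$, and put $\Theta=1+\sup_{[t_0,t]\times\T}|q|$. On $[t_0,t]$ we get
$$|v|\le\|v(t_0)\|_{L^\infty}+C\tau/\delta+\delta\Theta,$$
and we choose $\delta=\sqrt{\tau/\Theta}$. The density solves $\rho_t+(\rho v)_x=\rho_{xx}$. By Aronson's lower bound \cite{Ar} and scaling, its minimum decreases at most by a fixed factor over a time $\|v\|_{L^\infty}^{-2}$. Hence
$$\Theta\le C(t_0)+C\tau\|v\|_{L^\infty}^2\le C'(t_0)+C\tau^2\Theta .$$
For small $\tau$ this bounds $q$ and $v$ up to $T^*$. The pair $(\rho,\rho v)$ solves the isentropic Euler system with $\p_x^2$ added to each equation, and stays in a compact set where the flux is smooth. It therefore extends smoothly beyond $T^*$, a contradiction.
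\end{proof}

\end{document}
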